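\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{{\bf Removable subdivisions in \boldmath$k$-connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  {\sc Kriesell} proved that a connected graph of minimum degree at least $4$ has a nonseparating
  subdivision of $K_4$ avoiding any given vertex. We treat the corresponding problem for an arbitrary
  graph $F$ in place of $K_4$, and for $k$-connectedness in place of connectedness.

  For every graph $F$ on $m$ vertices there is a $\delta_0$ such that, for all $k$, every $k$-connected
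  graph $G$ of minimum degree at least $\max\{\lfloor 3k/2\rfloor+m-1,\delta_0\}$ contains a subdivision
  $H$ of $F$ such that $G-V(H)$ is $k$-connected. We can choose $H$ to avoid a given vertex and to have
  an inclusion-minimal vertex set, and in this form the bound is sharp for every connected $F$ and all large $k$.
  For $F=K_4$ the bound $\lfloor 3k/2\rfloor+3$ is that of {\sc Kriesell} when $k=1$, and we also prove it
  for $k=2$ without $\delta_0$.

  The same conclusion holds for all $(k+c_F)$-connected graphs, where $c_F$ depends only on $F$.
  The best earlier bound for general $F$ and large $k$ was $641k$.
\end{abstract}

\section{Introduction}

How much connectivity has to be given up when a subdivision of a fixed graph is deleted?
Our starting point is the following answer to a question of {\sc K\"uhnel}. Here $K_4$ counts as a wheel.

\begin{theorem}
  \cite{Kriesell}
  \label{TK}
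  If $G$ is connected with minimum degree at least $4$ and $x\in V(G)$, then $G-x$ has an induced subgraph
  $H$, a subdivision of a wheel, of the prism $K_2\times K_3$, or of $K_{3,3}$, for which $G-V(H)$ is connected.
\end{theorem}

Call a subdivision $H$ of a graph $F$ in $G$ {\em minimal} if no proper subset of $V(H)$ is the vertex set
of a subdivision of $F$ in $G$. A graph contains a subdivision of $K_4$ if and only if it has an induced
subgraph of one of the three kinds above \cite{LMT}. So the vertex set of a minimal subdivision of $K_4$ induces
such a subgraph. Given $k\geq 1$, call a subgraph or a vertex set of $G$ {\em removable} if deleting its
vertices leaves a $k$-connected graph.

Two kinds of hypotheses have been used to force removable subgraphs. The first is higher connectivity.
{\sc Thomassen} \cite{Thomassen} showed that connectivity $k+3$ forces a removable cycle, and by a theorem of
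{\sc Fujita} and {\sc Kawarabayashi} \cite{FK}, connectivity $k+4$ forces a removable subdivision of $K_4$ minus an edge.
For $K_4$ itself and $k=2$, connectivity $9$ is shown to suffice in \cite{Kriesell}. For general $F$, a partition
theorem of {\sc K\"uhn} and {\sc Osthus} \cite{KO} gives a bound quadratic in $k$. {\sc Zhou}, {\sc Yan}, and
{\sc Gao} \cite{ZYG} recently lowered this to $641\max\{k,d_F\}$, where $d_F$ is an average degree forcing a subdivision of $F$.

The second kind of hypothesis, which is the one in Theorem \ref{TK}, asks only for $k$-connectedness and adds a
degree condition. {\sc Chartrand}, {\sc Kaugars}, and {\sc Lick} \cite{CKL} found a removable vertex when the minimum
degree is at least $\lfloor 3k/2\rfloor$. {\sc Mader} \cite{MaderPaths} found a removable path on $m$ vertices when
it is at least $\lfloor 3k/2\rfloor+m-1$. His conjecture that this holds for all trees on $m$ vertices has just
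been proved by {\sc Liu} and {\sc Ning} \cite{LN}.

We prove results of both kinds for every graph $F$, say with $m$ vertices and $e$ edges.
Suppose that the minimum degree of $G$ exceeds a constant depending only on $F$. Then $G$ has a removable
minimal subdivision of $F$ avoiding a given vertex if
\begin{itemize}
  \item $G$ is $(k+10^9(m+e))$-connected (Theorem \ref{TC}), or
  \item $G$ is $k$-connected and has minimum degree at least $\lfloor 3k/2\rfloor+m-1$ (Theorem \ref{TD}).
\end{itemize}
For complete graphs $F$, the additive term of the first bound has the right order of magnitude. The second bound
is sharp for all connected $F$ and large $k$. The additional degree assumption cannot be dropped in general.
For $F=K_4$ it may be superfluous. We prove this for $k=2$ (Theorem \ref{T2c}), which leaves finitely many values of $k$ open.

A subdivision, unlike a copy of a tree, may have to be arbitrarily large, and its deletion may then take away
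all neighbors of some vertex. The proof therefore distinguishes three situations.
\begin{itemize}
  \item[(a)] In a part of $G$ without small subdivisions of $F$, we find a removable subdivision
    by minimizing a weight which penalizes closeness to the boundary (Section 3).
  \item[(b)] Behind a separator of order close to $k$, we find a small subdivision which respects the
    connections to that separator, or we reach (a). This works unless certain nearly complete subgraphs occur (Section 4).
  \item[(c)] If those subgraphs cannot be avoided, then there is a removable $K_m$ (Section 5).
\end{itemize}
Passing to a minimal set with small boundary, as in (a), is a familiar device, see \cite{PTT}.
The uncrossing in (b) and (c) follows {\sc Mader}'s theory of fragments \cite{MaderCritical}. The idea of reserving
vertices, or a matching, to keep a separator linked comes from \cite{LYH,LN}, and the extremal choice in
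Lemma \ref{L6} is adapted from \cite{LN}.

All graphs are finite and simple. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor
in $A$, and let $N[A]:=A\cup N(A)$ and $\ov{A}:=V(G)-N[A]$. A {\em separation} is a partition $(L,Q,R)$ of $V(G)$
whose {\em sides} $L,R$ are nonempty and not joined by an edge. Its {\em separator} is $Q$ and its {\em order} is $|Q|$.
A graph is {\em $k$-connected} if it has more than $k$ vertices and no separation of order less than $k$.
From now on $F$ is a fixed graph with $m\geq 1$ vertices and $e$ edges, and
\[ s:=10^9(m+e). \]
Unless stated otherwise, {\em large} means larger than some bound which depends only on $F$.

\section{Short subdivisions in dense graphs}

A subdivision is {\em $\ell$-short} if each of its subdivision paths has at most $\ell$ inner vertices, and {\em short}
if it is $10^9$-short. So a short subdivision of $F$ has at most $s$ vertices. We use the following results of
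{\sc Kostochka} and {\sc Pyber} and of {\sc Jiang}.

\begin{theorem}
  \label{TS}
  Let $t\geq 5$ and $0<\varepsilon<1/2$, and let $J$ be a graph on $\nu\geq 1$ vertices.
  \begin{itemize}
    \item[(i)] \cite{KP} If $J$ has at least $4^{t^2}\nu^{1+\varepsilon}$ edges, then it contains a subdivision
      of $K_t$ on at most $7t^2(\log t)/\varepsilon$ vertices.
    \item[(ii)] \cite{Jiang} If $J$ has at least $\nu^{1+\varepsilon}$ edges and $\nu$ is large in terms of $t$ and
      $\varepsilon$, then it contains a $(10/\varepsilon)$-short subdivision of $K_t$.
  \end{itemize}
\end{theorem}

\begin{lemma}
  \label{L1}
  Let $n$ be large. Then for every integer $\rho\geq 1$, every nonempty graph with at most $n^\rho$ vertices and
  average degree at least $\sqrt n$ contains a $40\rho^2$-short subdivision of $F$.
\end{lemma}

{\bf Proof.}
Put $t:=\max\{m,5\}$ and $\varepsilon:=1/(4\rho)$. If the graph has $\nu$ vertices, then $\nu>\sqrt n$, and it has at least
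$\nu\sqrt n/2\geq 4^{t^2}\nu n^{1/4}\geq 4^{t^2}\nu^{1+\varepsilon}$ edges. Apply (i) of Theorem \ref{TS} if
$\rho\geq t^2\log t$, and (ii) for the finitely many other values of $\rho$.
\eop

\begin{lemma}
  \label{L2}
  If a graph $J$ has no $1$-short subdivision of $F$ and $Y\subseteq V(J)$, then at most $\binom{|Y|}{2}$ vertices
  outside $Y$ have $m$ or more neighbors in $Y$.
\end{lemma}

{\bf Proof.}
Assign to these vertices, one after the other, a pair of their neighbors in $Y$ which has not been assigned before.
If this fails at some vertex, then all pairs among $m$ of its neighbors have been assigned to distinct vertices.
This gives a $1$-short subdivision of $K_m$, and hence one of $F$.
\eop

\section{Removable subdivisions in highly connected graphs}

The next lemma deals with situation (a). It is used for both of our main theorems.

\begin{lemma}
  \label{L3}
  Let $n$ be a large integer, let $k\leq 20n$, and let $X$ be a nonempty set of vertices of a $k$-connected graph $G$ such that
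  \begin{itemize}
    \item[(i)] $|N(X)|\leq n^2$,
    \item[(ii)] every vertex of $X$ has at least $n$ neighbors in $X$ and degree at least $k+4e+100m$ in $G$, and
    \item[(iii)] $G[X]$ contains no short subdivision of $F$.
  \end{itemize}
  Then $G[X]$ contains a removable minimal subdivision of $F$.
\end{lemma}

{\bf Proof.}
A {\em region} is a pair $(A,\rho)$ of a set $A\subseteq X$ and an integer $\rho\geq 2$ such that
\begin{itemize}
  \item[(R1)] $|N(A)|\leq n^\rho$ and $|A|\geq n^{3\rho}$, and
  \item[(R2)] every nonempty subgraph of $G[A]$ on at most $n^{1000\rho^2}$ vertices has average degree less than $\sqrt n$.
\end{itemize}
Since $40\cdot 4000^2<10^9$, the pair $(X,2)$ satisfies (R2) by (iii) and Lemma \ref{L1}. With (ii) this forces
$|X|>n^{4000}$, so $(X,2)$ is a region. Choose a region $(A,\rho)$ with $|A|$ minimum and, subject to this, $\rho$ maximum.
Put $M:=n^{3\rho}$.

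Let $Y_0$ be the set of vertices of $A$ with at least $m$ neighbors in $X-A$. Lemma \ref{L2}, applied to $G[X]$ and
$X\cap N(A)$, gives $|Y_0|\leq n^{2\rho}/2$. All other vertices of $A$ have more than $n-m$ neighbors in $A$. So $G[A]$ has
average degree at least $\sqrt n$, and (R2) yields $|A|>n^{1000\rho^2}$.

\medskip

{\bf Step I.} The choice of the subdivision.

Call a vertex {\em small} if it has fewer than $2M$ neighbors in $A$. Let $\Lambda_0$ consist of $Y_0$ and the small
vertices of $N(A)$. Obtain $\Lambda_{i+1}$ from $\Lambda_i$ by adding all vertices of $A$ adjacent to a small vertex of
$\Lambda_i$. Let $\dep(v)$ be the least $i$ with $v\in\Lambda_i$, or $\infty$ if there is none. Then
\begin{equation}
  \label{Edep}
  \dep(v)\leq\dep(u)+1\quad\mbox{whenever $v\in A$ is adjacent to a small vertex $u$.}
\end{equation}
Moreover, $|\Lambda_i|\leq n^{2\rho}(2M)^i\leq n^{2\rho+4\rho i}$. Put $A':=A-\Lambda_{50\rho}$ and $\rho':=250\rho^2$.
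We have $|N(A')|\leq |N(A)\cup\Lambda_{50\rho}|\leq n^{\rho'}$ and $|A'|\geq n^{4\rho'}-n^{\rho'}\geq n^{3\rho'}$.
By our choice, $(A',\rho')$ is not a region, so it violates (R2). By Lemma \ref{L1}, $G[A']$ contains an $\ell$-short
subdivision $H_0$ of $F$, where
\[ \ell:=40(1000\rho'^2)^2<2^{58}\rho^8<2^{40\rho}. \]

Give each $v\in A$ the weight $w(v):=\max\{1,2^{50\rho-\dep(v)}\}$. Consider the subdivisions of $F$ in $G[A]$ which have
the same branch vertices as $H_0$ and in which the inner vertices of each subdivision path have total weight at most $\ell$.
The subdivision $H_0$ is one of them. Let $H_1$ be one of least total weight. All its vertices have weight less than $2^{40\rho}$,
and there are at most $m+e\ell\leq n^\rho/4$ of them.

Let $u\in A-V(H_1)$ be small. By (\ref{Edep}), each of its neighbors in $A$ has weight at least $w(u)/2$. If $u$ had five
neighbors on one subdivision path, then replacing the part strictly between its first and last neighbor by $u$ would
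make that path lighter. So $u$ has at most four neighbors on each subdivision path.

Let $H$ be the vertex set of a minimal subdivision of $F$ in $G[V(H_1)]$. We have shown that $|H|\leq n^\rho/4$, that
$\dep(v)>10\rho$ for all $v\in H$, and that every small vertex of $A-H$ has at most $4e+m$ neighbors in $H$.

\medskip

{\bf Step II.} $H$ is removable.

Suppose not. As $|A-H|>k$, the graph $G-H$ has a separation $(L,T,R)$ with $|T|<k$. We claim that $|L\cap A|\geq M$.

Assume that $|L\cap A|<M$. Since $|T\cup H|\leq M$, all vertices of $L$ are small. In particular, those in $N(A)$ belong to
$\Lambda_0$. Put
\[ L_j:=\{v\in L\cap A:\ \dep(v)\geq 10\rho-j\}. \]
As $G$ is $k$-connected, some $y\in L$ has a neighbor in $H$, and $y\in L_0$ by (\ref{Edep}). Let $0\leq j\leq 10\rho-2$ and
$v\in L_j$. Again by (\ref{Edep}), all neighbors of $v$ in $L$ belong to $L_{j+1}$. For $v=y$ this gives $|L_1|\geq 99m$, by (ii).
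Furthermore, $v\notin Y_0$ and $n-m-(4e+m)\geq n/2$, so
\begin{equation}
  \label{Egrow}
  \mbox{every $v\in L_j$ has at least $n/2$ neighbors in $L_{j+1}\cup(T\cap A)$.}
\end{equation}
Take $Y\subseteq L_1$ with $|Y|=99m$. Counting the edges from $Y$ to $(L_2\cup(T\cap A))-Y$ with (\ref{Egrow}) and
Lemma \ref{L2}, we obtain
\[ |Y|(n/2-|Y|)\leq |Y|^3+m(|L_2|+|T|). \]
As $n$ is large, $|L_2|+|T|\geq 40n$, and hence $|L_2|\geq 20n\geq |T|$. For $2\leq j\leq 10\rho-2$, the subgraph induced by
$L_{j+1}\cup(T\cap A)$ therefore has at most $2|L_{j+1}|<2M$ vertices. It contains $L_j$, so its degree sum is at least $|L_j|n/2$.
Now (R2) gives $|L_{j+1}|\geq |L_j|\sqrt n/4\geq n^{1/3}|L_j|$. Thus $|L_{10\rho-1}|\geq n^{10\rho/3}>M$. This
contradiction proves the claim.

The claim applies to either side, so we may assume that $L$ contains at most half of $N(A)$. Then
\[ |N(L\cap A)|\leq |L\cap N(A)|+|T|+|H|\leq n^\rho/2+20n+n^\rho/4\leq n^\rho. \]
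Hence $(L\cap A,\rho)$ is a region, contrary to the choice of $A$.
\eop

\begin{theorem}
  \label{TC}
  There is a $\delta_0$, depending only on $F$, with the following property. If $k\geq 1$ and $x$ is a vertex of a
  $(k+10^9(m+e))$-connected graph $G$ of minimum degree at least $\delta_0$, then $G$ contains a minimal subdivision $H$ of $F$
  such that $G-V(H)$ is $k$-connected and contains $x$.
\end{theorem}

{\bf Proof.}
Every set of at most $s$ vertices is removable. So we are done if $G-x$ contains a short subdivision of $F$. Otherwise
apply Lemma \ref{L3} with $X:=V(G)-\{x\}$ and $n:=\delta(G)-1$.
\eop

For $F=K_m$, the additive term is of order $m^2$, and this cannot be improved. Indeed, let $m\geq 3$ and consider a
subdivision of $K_m$ in $K_{r,r}$. If one color class contains $a\geq m/2$ branch vertices, then the subdivision uses at least
$m-a+\binom a2\geq m^2/8$ vertices of the other class.

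Taking $c_F:=\max\{s,\delta_0\}$, we get:

\begin{corollary}
  For every graph $F$ there is a $c_F$ such that, for all $k$, every $(k+c_F)$-connected graph $G$ contains a subdivision
  $H$ of $F$ for which $G-V(H)$ is $k$-connected.
\end{corollary}

\section{Short subdivisions behind a separator}

If $G$ is merely $k$-connected, then short subdivisions need not be removable. In this section we look for one which
preserves the connections from a set $A$ to its neighborhood. Put
\[ \gamma:=\frac1{5(s+2)},\qquad \varepsilon:=\frac{\gamma^{me}}{20s},\qquad C:=s^2+s+\frac{s(s+2)}{\varepsilon}. \]

\begin{lemma}
  \label{L4}
  Let $G$ have large minimum degree $\delta$, let $x\in V(G)$, and let $A$ be a nonempty vertex set with $p:=|N(A)|\leq 3\delta/4$.
  Suppose that every nonempty $U\subseteq A$ satisfies $|N(U)|\geq p$, and that
  \begin{equation}
    \label{Efat}
    |U|>p/2+C\quad\mbox{whenever $\emptyset\neq U\subseteq A$ and $|N(U)|\leq p+C$.}
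  \end{equation}
  Call $H\subseteq A$ {\em safe} if $|N(Z)-H|\geq p$ for all nonempty $Z\subseteq A-H$. Then
  \begin{itemize}
    \item[(i)] $G[A]-x$ contains a short subdivision of $F$ whose vertex set is safe, or
    \item[(ii)] there is a nonempty $X\subseteq A-\{x\}$ with $|N(X)|\leq(s+2)\delta$ such that $G[X]$ has minimum degree at least
      $\delta/10$ and contains no short subdivision of $F$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
The {\em excess} of a nonempty $U\subseteq A$ is $\sigma(U):=|N(U)|-p\geq 0$. We call $U$ {\em lean} if all its nonempty proper
subsets have larger excess. Every nonempty subset of $A$ contains a lean set of no larger excess.
We use the standard inequalities
\begin{equation}
  \label{Esub}
  \begin{split}
    |N(U\cap Z)|+|N(U\cup Z)|&\leq |N(U)|+|N(Z)|,\\
    |N(U\cap\ov Z)|+|N(Z\cap\ov U)|&\leq |N(U)|+|N(Z)|.
  \end{split}
\end{equation}
The first is submodularity. The second follows from $N(U\cap\ov Z)\subseteq(N(U)-Z)\cup(U\cap N(Z))$ and the symmetric inclusion.

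A set $Z\subseteq A$ {\em splits} $U$ if $U$ meets both $Z$ and $\ov Z$. Let $f(U)$ be the least excess of a set splitting $U$,
or $\infty$ if there is none. Passing to a subset of $U$ cannot decrease $f$.

\medskip

{\bf Step I.} There is a lean set $U$ with $\sigma(U)\leq s^2+s$ and $f(U)\geq s$.

Let $U_0$ be a smallest nonempty subset of $A$ of excess less than $s$. It is lean. Suppose that a lean set $U\subseteq U_0$ is
split by a set $Z$ with $\sigma(Z)<s$. Both $U\cap\ov Z$ and $U\cap Z$ have more neighbors than $U$, which implies
\[ |U\cap N(Z)|>|N(U)\cap Z|\quad\mbox{and}\quad |U\cap N(Z)|>|N(U)\cap\ov Z|. \]
Consequently,
\begin{equation}
  \label{Ehalf}
  |N(Z)\cap N[U]|>|N(U)|/2\geq p/2.
\end{equation}
Also $Z\cap\ov U\neq\emptyset$, since otherwise $|Z|=|Z\cap U|+|Z\cap N(U)|<|U|\leq|U_0|$. So (\ref{Esub}) yields
\begin{equation}
  \label{Ecorner}
  \sigma(Z\cup U),\ \sigma(Z\cap\ov U)<\sigma(Z)\quad\mbox{and}\quad\sigma(U\cap Z),\ \sigma(U\cap\ov Z)\leq\sigma(U)+s.
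\end{equation}

Assume in addition that $\sigma(U)\leq s^2$. Choose a lean $U'\subseteq U\cap Z$ with $\sigma(U')\leq\sigma(U)+s$, and put
$E:=U\cap\ov Z\subseteq\ov{U'}$. We claim that $f(U')>f(U)$.

Otherwise some $Z'$ with $\sigma(Z')\leq f(U)<s$ splits $U'$. By (\ref{Ecorner}) for $U',Z'$, neither $Z'\cup U'$ nor
$Z'\cap\ov{U'}$ splits $U$. The first of these sets would do so if $E$ met $\ov{Z'}$, and the second if $E$ met $Z'$.
Hence $E\subseteq N(Z')-N[U']$, and (\ref{Ehalf}) for $U',Z'$ gives $|E|<p/2+s$. As $\sigma(E)\leq s^2+s$, this contradicts (\ref{Efat}).

Starting from $U_0$ and passing from $U$ to $U'$ at most $s$ times, we obtain the desired set.

\medskip

{\bf Step II.} A sufficient condition for safety.

Let $U$ be any lean set with $\sigma(U)\leq C$ and $f(U)\geq s$. For $B\subseteq N(U)$ put $\Gamma(B):=N(B)\cap U$, and call $B$
{\em proper} if $\Gamma(B)\neq U$. We have
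\begin{equation}
  \label{Ebite}
  |N(U-\Gamma(B))|\leq|N(U)|-|B|+|\Gamma(B)|,
\end{equation}
so that $|\Gamma(B)|\geq|B|$ for all proper $B$. Call $H\subseteq U$ {\em free} if $|H|\leq s$ and $|\Gamma(B)-H|\geq|B|$ for
all proper $B$. We show that every free set $H$ is safe.

Suppose that $Z\subseteq A-H$ is nonempty and $|N(Z)-H|<p$. Then $\sigma(Z)<s$, so $Z$ does not split $U$.
Put $q:=|(N(Z)\cap U)-H|$, so that $|N(Z)-U|<p-q$. It suffices to find a proper $B$ with $\Gamma(B)\subseteq N(Z)$ and $|B|>q$,
as this contradicts freeness.

If $Z$ meets $U$, then $U\subseteq N[Z]$, and we take $B:=N(U)\cap\ov Z$. This set is proper, with $\Gamma(B)\subseteq N(Z)$.
From $N(Z\cup U)=(N(Z)-U)\cup B$ we get $|B|>q$.

If $Z$ misses $U$, we take $B:=N(U)\cap Z$, so that $\Gamma(B)=N(Z)\cap U$. From $N(Z\cup U)\subseteq(N(Z)-U)\cup(N(U)-B)$ we get
$q+|B|<p+C$. If $Z=B$, then $|B|>p/2+C>q$ by (\ref{Efat}). If $Z\neq B$, then $N(Z-B)\subseteq(N(Z)-U)\cup B$ gives $|B|>q$.
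In both cases $|\Gamma(B)|\leq q+s<(p+C)/2+s\leq p/2+C<|U|$, so $B$ is proper.

\medskip

Now let $U$ be the set from Step I. As $\delta$ is large, $p+C+1\leq 4\delta/5$.

\medskip

{\bf Case 1.} $|U|>(s+2)\delta$.

Let $B_0$ be the union of all proper $B$ with $|\Gamma(B)|-|B|<s$. It is a union of at most $|B_0|$ of them. The function
$|\Gamma(B)|-|B|$ is submodular and nonnegative on subsets of proper sets, so adding one of these sets to a union raises its value by at most $s-1$.
Thus $|\Gamma(B_0)|\leq s|B_0|\leq s\delta$, and $B_0$ is proper. By {\sc Hall}'s theorem, $B_0$ can be matched onto a set
$W\subseteq\Gamma(B_0)$.

Every set of at most $s$ vertices of $Y:=U-W-\{x\}$ is free. So either (i) holds, or $G[Y]$ has no short subdivision of $F$.
Assume the latter. A vertex of $Y-\Gamma(B_0)$ has at most $|N(U)-B_0|+|W|+1\leq 4\delta/5$ neighbors outside $Y$.

Starting from $Y-\Gamma(B_0)$, which has at least $\delta$ vertices, repeatedly discard a vertex with fewer than $\delta/10$
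neighbors in the current set. Each discarded vertex has at least $\delta/10$ neighbors which lie in $Y\cap\Gamma(B_0)$ or were
discarded earlier. If $\delta$ vertices were discarded, $G[Y]$ would have a subgraph with at most $(s+1)\delta$ vertices and at
least $\delta^2/10$ edges. This is impossible by Lemma \ref{L1} with $n=\delta$ and $\rho=2$. So the process stops at a nonempty
set $X$ with $|N(X)|\leq|N(U)|+1+s\delta+\delta\leq(s+2)\delta$, and (ii) holds.

\medskip

{\bf Case 2.} $|U|\leq(s+2)\delta$.

Choose a nonempty $U^*\subseteq U$ minimizing $|N(U^*)|+s|U^*|/(\varepsilon\delta)$. Then $U^*$ is lean, $\sigma(U^*)\leq C$, and
$f(U^*)\geq s$. We use Step II and its notation for $U^*$. The graph $G[U^*]$ has minimum degree at least $\delta/5\geq\gamma|U^*|$,
and in particular $|U^*|>\delta/5$. By (\ref{Ebite}) and the choice of $U^*$, every proper $B$ with $|\Gamma(B)|-|B|\leq s$ has
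$|\Gamma(B)|\leq\varepsilon\delta$.

Let $H$ be free with $|H|<s$, and call a proper set $B$ {\em tight} if $|\Gamma(B)-H|=|B|$. The union of two tight sets is proper,
because $2\varepsilon\delta<|U^*|$, and so it is tight by submodularity. Hence there is a unique maximal tight set $B$, and
$H\cup\{v\}$ is free for every $v\in U^*-\Gamma(B)$. This excludes at most $\varepsilon\delta$ vertices $v$.

Choose $v_1,\dots,v_{m+e}\in U^*$ independently and uniformly at random. With probability at least
\[ 1-s\,\frac{\varepsilon\delta+s}{\delta/5}\ \geq\ 1-10s\varepsilon\ =\ 1-\gamma^{me}/2, \]
they are distinct, different from $x$, and form a free set. By two applications of {\sc Jensen}'s inequality, the probability
that each of the first $m$ is adjacent to each of the last $e$ is at least $\gamma^{me}$. So some free set avoiding $x$ is the vertex
set of a copy of $K_{m,e}$, and hence of a $1$-short subdivision of $F$. Thus (i) holds.
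\eop

\section{Thin sets and removable complete subgraphs}

We now examine the sets which violate (\ref{Efat}). Throughout this section, $c\geq m$ is a constant, and $G$ is a $k$-connected graph
whose minimum degree $\delta\geq\lfloor 3k/2\rfloor+m-1$ is large in terms of $c$. Every nonempty vertex set $U$ satisfies
\begin{equation}
  \label{Edeg}
  |U|+|N(U)|\geq\delta+1\geq\lfloor 3k/2\rfloor+m\geq 3k/2.
\end{equation}
A nonempty set $K$ is {\em $c$-thin}, or just {\em thin}, if $|K|\leq k/2+c$ and $|N(K)|\leq k+c$. In this case (\ref{Edeg}) shows that
$k$ is large in terms of $c$, that $|K|\geq k/2-c$, and that each vertex of $K$ is nonadjacent to at most $2c$ other vertices of $N[K]$.

A vertex of a thin set $K$ is {\em ordinary} if each of its neighbors has more than $3c$ neighbors in $K$. A vertex of $N[K]$ with
at most $3c$ neighbors in $K$ is nonadjacent to at least $|K|/2$ other vertices of $K$, so there are at most $4c$ such vertices.
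Hence all but at most $12c^2$ vertices of $K$ are ordinary.

\begin{lemma}
  \label{L5}
  Let $K$ be thin, and let $(L,Q,R)$ be a separation of order at most $k+c$ with $K\cap L\neq\emptyset$. Then $K\cap R=\emptyset$,
  $|K\cap Q|\leq 3c$, and no ordinary vertex of $K$ has a neighbor in $R$.
\end{lemma}

{\bf Proof.}
A vertex of $K\cap L$ has no neighbor in $R$, so $|R\cap N[K]|\leq 2c$. By (\ref{Edeg}), $|R|\geq k/2-c$, so $R-N[K]$ is nonempty.
It has at least $k$ neighbors, all in $(Q-K)\cup(R\cap N[K])$. Hence $|K\cap Q|\leq 3c$. If $K$ met $R$, then by symmetry
$|K\cap L|\leq 2c$ and so $|K|\leq 7c$, which is false. Thus every vertex of $R$ has at most $3c$ neighbors in $K$.
\eop

\begin{lemma}
  \label{L6}
  Suppose that $G$ has a thin set, and let $x\in V(G)$. Then $G-x$ contains a copy of $K_m$ which is removable in $G$, or there is a
  nonempty set $A_1$ with $|N(A_1)|\leq k+2m$ and $|\ov{A_1}|\geq k/2$ which contains no thin set.
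\end{lemma}

{\bf Proof.}
For a thin set $K$, let $\kappa(K)$ be the least order of a separation whose separator contains $K$, or $\infty$ if there is none.
Call such a separation of order $\kappa(K)$ {\em optimal} for $K$. We first show:
\begin{itemize}
  \item[($*$)] Every set $D$ of at most $\min\{m,\kappa(K)-k\}$ ordinary vertices of $K$ is removable.
\end{itemize}
Otherwise there is a separation with separator $Q\supseteq D$ and $|Q|<k+|D|$. Then $K\not\subseteq Q$. By Lemma \ref{L5}, one of
the sides has all its neighbors in $Q-D$, which contradicts $k$-connectedness.

We can greedily choose $m$ pairwise adjacent ordinary vertices other than $x$ in any thin set. By ($*$), we may therefore assume
that $\kappa(K)<k+m$ for all thin $K$. Choose a thin set $K$ and a separation $(A,S,A')$ optimal for $K$ such that $|A'|$ is maximum.
By (\ref{Edeg}), each side of an optimal separation has more than $k/2$ vertices. If $A$ contains no thin set, take $A_1:=A$.

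So let $K_1\subseteq A$ be thin, and let $(L,Q,R)$ be optimal for $K_1$. By Lemma \ref{L5} we may name the sides so that
$K\cap R=\emptyset$. We claim that
\begin{itemize}
  \item[(a)] $|S\cap R|\leq|Q\cap A'|$,
  \item[(b)] $A\cap R=\emptyset$, and
  \item[(c)] $|Q\cap A|\leq|S\cap R|+m$ and $|Q\cap A|\leq k/2+m$.
\end{itemize}
If $A'\cap L\neq\emptyset$, then $(A'\cap L,\ (S-R)\cup(Q\cap A'),\ A\cup R)$ is a separation whose separator contains $K$. Its order
is at least $|S|$, which gives (a). If $A'\cap L=\emptyset$, then (a) follows from $|R|\leq|A'|$.

If $A\cap R\neq\emptyset$, then $(A\cap R,\ (Q-A')\cup(S\cap R),\ A'\cup L)$ is optimal for $K_1$, by (a). The choice of $A'$ forces
$L\subseteq A'$. But then $N(L)\subseteq Q-K_1$ has fewer than $k$ vertices. This proves (b).

By (a), $|Q\cap A|+|S\cap R|\leq|Q|<k+m$, so the first inequality of (c) implies the second. If $A'\cap R\neq\emptyset$, the first follows
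from $N(A'\cap R)\subseteq(Q-A)\cup(S\cap R)$. Otherwise $R\subseteq S$, and it follows from $|S\cap R|=|R|>k/2$. This proves (c).

\medskip

{\bf Case 1.} $A\cap L\neq\emptyset$.

Put $A_1:=A\cap L$. Then $\ov{A_1}\supseteq A'$, and $N(A_1)\subseteq(S-R)\cup(Q\cap A)$ has at most $k+2m$ vertices by (c).
Suppose that $A_1$ contains a thin set $K_2$. Take a separation $(L_2,Q_2,R_2)$ optimal for $K_2$ with $K\cap R_2=\emptyset$.
It satisfies (b) and (c), too.

By (c), both $S\cap R$ and $S\cap R_2$ have at least $k/2-c-m$ vertices. They lie in $S-K$, which has at most $k/2+c+m$ vertices.
So $B:=S\cap R\cap R_2$ has at least $k/2-3(c+m)$ vertices. By (b), all neighbors of $B$ in $A$ belong to $I:=A\cap Q\cap Q_2$.
As $I\subseteq(Q_2\cap A)-K_2$, (c) gives $|I|\leq c+m$. Now $(S-B)\cup I$ separates the nonempty set $A-I$ from $A'$ and has at
most $k/2+4c+5m<k$ vertices, a contradiction. So $A_1$ is as required.

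\medskip

{\bf Case 2.} $A\cap L=\emptyset$.

By (b) and (c), $|A|\leq k/2+m$. So $A$ is thin, and each of its vertices is nonadjacent to at most $2m$ other vertices of $A\cup S$.
Put $j:=|S|-k<m$. Greedily choose $m-j$ ordinary vertices of $A$, and then a set $D$ of $j$ ordinary vertices of $K$, such that
all $m$ vertices are pairwise adjacent and different from $x$. Let $H$ be the set of these $m$ vertices. By ($*$), $G-D$ is $k$-connected.

Suppose that $H$ is not removable. Then $G-H$ has a separation $(L',T,R')$ with $|T|<k$. As $G-D$ is $k$-connected, both sides have
neighbors in $H\cap A$. Lemma \ref{L5}, applied to $A$ and $(L',T\cup H,R')$, shows that $A\subseteq T\cup H$. By (\ref{Edeg}),
\[ |T\cap A|=|A|-(m-j)\geq\lfloor k/2\rfloor. \]
Since $|S-D|=k$, we may assume that $|S\cap L'|\leq\lfloor k/2\rfloor$. But (\ref{Edeg}) gives $|L'|>\lfloor k/2\rfloor$, so
$L'\cap A'\neq\emptyset$. In $G-D$, this set is separated from $A$ by $(T-A)\cup(S\cap L')$, which has at most $|T|<k$ vertices.
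This contradiction shows that $H$ is removable.
\eop

\section{Extending Theorem \ref{TC} to \boldmath$k$-connected graphs of large minimum degree}

We can now prove our main result.

\begin{theorem}
  \label{TD}
  For every graph $F$ on $m$ vertices there is a $\delta_0$ with the following property. If $k\geq 1$ and $x$ is a vertex of a
  $k$-connected graph $G$ of minimum degree at least $\max\{\lfloor 3k/2\rfloor+m-1,\delta_0\}$, then $G$ contains a minimal
  subdivision $H$ of $F$ such that $G-V(H)$ is $k$-connected and contains $x$.
\end{theorem}

{\bf Proof.}
Let $\delta:=\delta(G)$ be large, and note that $k\leq(2\delta+1)/3$. Put $c:=68s+C$. By Theorem \ref{TC} we may assume that $G$ has
a separation of order less than $k+s$. We may also assume that no removable $K_m$ avoids $x$, since a copy of $F$ is a minimal subdivision of $F$.

Then there is a nonempty set $A_1$ without $c$-thin subsets such that $S_1:=N(A_1)$ has at most $k+s$ vertices and $|\ov{A_1}|\geq k/2$.
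Indeed, if $G$ has a $c$-thin set, this is Lemma \ref{L6}. If it has none, either side of the above separation will do.

Choose a nonempty $A\subseteq A_1$ minimizing
\[ \varphi(A):=|N(A)|+\frac{16s}{\delta}\,|N(A)\cap S_1|, \]
and put $S:=N(A)$ and $p:=|S|$. Then $k\leq p\leq\varphi(A_1)\leq k+17s\leq 3\delta/4$. Every nonempty $U\subseteq A$ has
$N(U)\cap S_1\subseteq S\cap S_1$, and therefore $|N(U)|\geq p$. Since $A$ has no $c$-thin subset, (\ref{Efat}) holds and $|A|>k/2+c$.
So Lemma \ref{L4} applies. If its outcome is (ii), we finish by Lemma \ref{L3} with $n:=\lfloor\delta/10\rfloor$.

Otherwise there is a safe set $H\subseteq A-\{x\}$ with $|H|\leq s$ such that $G[H]$ contains a subdivision of $F$. Each vertex of
$H$ has at least $\delta-s\geq k$ neighbors outside $H$. So if $H$ is removable, then so are all its subsets, and we are done.

Suppose, to the contrary, that $G-H$ has a separation $(L,T,R)$ with $|T|<k$. Put $q:=|T\cap A|$. The following statements hold,
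and so do those with $L$ and $R$ exchanged.
\begin{itemize}
  \item[(a)] If $A$ meets $L$, then $q\geq|S\cap R|$. For $H$ is safe and $N(A\cap L)-H\subseteq(S-R)\cup(T\cap A)$.
  \item[(b)] If $\ov A$ meets $R$, then $q<|S\cap R|$. For $G$ is $k$-connected and $N(\ov A\cap R)\subseteq(T-A)\cup(S\cap R)$.
\end{itemize}
If $A$ met both sides, we would get $\ov A\subseteq T$ and $|T|=|\ov A|+q+|S\cap T|\geq k/2+p/2\geq k$. So $A$ meets at most one side.
If it meets one, call that side $L$. If it meets none, then $q\geq|A|-s\geq p/2$, and we name the sides so that $|S\cap R|\leq p/2$.
In both cases $|S\cap R|\leq q$, and (b) shows that $R\subseteq S$.

If $\ov A\subseteq T$, then $|R|\leq q<k/2$. Otherwise $\ov A$ meets $L$, and $|R|\leq q<|S\cap L|\leq p-|R|$. Thus $|R|\leq p/2$ in
either case. As $|N(R)|<k+s$, the set $R$ is $17s$-thin. If $R$ met $A_1$, then Lemma \ref{L5}, applied with the constant $17s$ to
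$(A_1,S_1,\ov{A_1})$, would give $|R-A_1|\leq 51s$. Then $R\cap A_1$ would be $68s$-thin, which is excluded. Since $S\subseteq A_1\cup S_1$, we conclude that
$R\subseteq S\cap S_1$. By (\ref{Edeg}),
\[ |R|\geq k/2-s\quad\mbox{and}\quad|R|\geq\delta-k-s>\delta/4. \]

Next, $q\leq k/2+2s$. This is clear if $\ov{A_1}\subseteq T$. Otherwise $\ov{A_1}\cap L$ is nonempty and has all its neighbors in
$(T-A_1)\cup(S_1\cap L)$, so that $q<|S_1\cap L|\leq k+s-|R|\leq k/2+2s$.

It follows that $|A|>q+|H|$, so $A\cap L\neq\emptyset$. The neighborhood of $A\cap L$ lies in $(S-R)\cup(T\cap A)\cup H$. It therefore has at
most $p-|R|+q+s\leq p+4s$ vertices, of which at most $|S\cap S_1|-|R|$ belong to $S_1$. Hence
\[ \varphi(A\cap L)\leq\varphi(A)+4s-16s|R|/\delta<\varphi(A), \]
contrary to the choice of $A$.
\eop

For $F=K_4$ we obtain the following counterpart of Theorem \ref{TK}.

\begin{corollary}
  \label{CK4}
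  Let $k$ be sufficiently large. If $G$ is $k$-connected with minimum degree at least $\lfloor 3k/2\rfloor+3$ and $x\in V(G)$, then $G-x$
  has an induced subgraph $H$, a subdivision of a wheel, of the prism, or of $K_{3,3}$, for which $G-V(H)$ is $k$-connected.
\end{corollary}

The term $\lfloor 3k/2\rfloor+m-1$ in Theorem \ref{TD} is sharp whenever $F$ is connected and $k\geq 2m+2$. This is shown by the
usual rings of cliques (cf.\ \cite{CKL,MaderPaths,LN}). Put $h:=\lfloor k/2\rfloor$. Arrange $3r$ disjoint cliques in a cycle,
where $r\geq 2$, and join consecutive ones completely. Every third clique is {\em wide}, with $h+m-1$ vertices, and the others are
{\em narrow}, with $h$ vertices. If $k$ is odd, add a vertex $z$ adjacent to all others. The resulting graph $G$ is $k$-connected and has
minimum degree $\lfloor 3k/2\rfloor+m-2$.

A minimal subdivision $H$ of $F$ takes at most $m<h$ vertices from each clique. So what remains of two nonconsecutive cliques and
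of $z$ separates $G-V(H)$. If $H$ is removable, it therefore avoids $z$ and all narrow cliques. Being connected, it lies in one wide clique and
leaves fewer than $h$ vertices there. Together with a nonconsecutive narrow clique and $z$, these form a separator of fewer than $k$ vertices.
So $H$ is not removable.

\section{Concluding remarks}

1. Some lower bound $\delta_0$ is needed in Theorem \ref{TD}, because $K_{r,r}$ contains no subdivision of $K_m$ when $r<m^2/8$.
The value given by our proof is very large, and we have not tried to optimize it or the factor $10^9$.

\medskip

2. For $F=K_4$ we have not been able to decide whether $\delta_0$ can be dropped.

\begin{problem}
  Does Corollary \ref{CK4} hold for every $k\geq 1$?
\end{problem}

The case $k=1$ is Theorem \ref{TK}, and we can use it to settle $k=2$. The bound below is sharp because of $K_6$.
It replaces the hypothesis of $9$-connectedness mentioned in the introduction.

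\begin{theorem}
  \label{T2c}
  If $x$ is a vertex of a $2$-connected graph $G$ of minimum degree at least $6$, then $G$ contains a minimal subdivision $H$ of $K_4$
  such that $G-V(H)$ is $2$-connected and contains $x$.
\end{theorem}

{\bf Proof.}
We use {\sc Dirac}'s theorem \cite{Dirac} that every nonempty graph of minimum degree at least $3$ contains a subdivision of $K_4$.
In a graph containing such a subdivision, call a vertex {\em essential} if it belongs to all of them. We first show:
\begin{itemize}
  \item[($*$)] If a graph $J$ has an essential vertex and all its inessential vertices have degree at least $4$, then all its vertices are essential.
\end{itemize}
By {\sc Dirac}'s theorem, $J$ is connected. Suppose that some vertex $v$ has degree $2$. Then $v$ and its neighbors $a,b$ are essential.
Moreover, $a,b$ are nonadjacent, since otherwise the edge $ab$ could replace the path $avb$ in a subdivision of $K_4$. So we may suppress
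$v$ and use induction.

Hence we may assume that $J$ has minimum degree at least $3$. Add a new vertex $z$ adjacent to all essential vertices, and apply
Theorem \ref{TK} with $z$ as the vertex to be avoided. The subgraph obtained contains a subdivision of $K_4$, and hence all neighbors of $z$.
As it is nonseparating, it equals $J$. So $J$ is a wheel, the prism, or $K_{3,3}$. Its vertices of degree $3$ are essential by
assumption, and the center of a wheel is essential too. This proves ($*$).

A shortest cycle through $x$ contains only two neighbors of $x$, and each vertex outside it has at most three neighbors on it.
So its deletion leaves a nonempty graph of minimum degree at least $3$. We may thus choose a maximal set $B\ni x$ such that $G[B]$
is $2$-connected and $J:=G-B$ contains a subdivision of $K_4$.

Suppose that every vertex of $J$ has at most one neighbor in $B$. As $G$ is $2$-connected, there is a path in $J$ whose two ends are adjacent
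to different vertices of $B$. Let $P$ be a shortest one. It is induced, so $V(P)\neq V(J)$. A vertex of $J-V(P)$ with four neighbors
on $P$, or with three neighbors on $P$ and one in $B$, would give a shorter such path. So $J-V(P)$ has minimum degree at least $3$, and
$B\cup V(P)$ contradicts the choice of $B$.

Thus some vertex of $J$ has two neighbors in $B$. Every such vertex is essential in $J$, by the choice of $B$, and all other vertices
have degree at least $5$ in $J$. By ($*$), every subdivision of $K_4$ in $J$ is spanning, and any of them serves as $H$.
\eop

3. The best additive constant in Theorem \ref{TC} is open even for $K_4$. For $k\geq 2$, the graph $K_{k+4}$ shows that
connectivity $k+3$ is not enough, and Theorem \ref{T2c} shows that $k+4$ is enough when $k=2$.

\begin{problem}
  Does every $(k+4)$-connected graph $G$ contain a subdivision $H$ of $K_4$ such that $G-V(H)$ is $k$-connected?
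\end{problem}

\end{document}
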